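\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{asm}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Nr}[1]{\|#1\|_{\br}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Solve}{\textsc{Solve}}

\title{Optimal Rates for Distributed Optimization\\ over Noisy Time-varying Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents that minimize a weighted sum of smooth, strongly convex functions over a time-varying directed graph, while each of them observes only a noisy average of its neighbors' states. The \texttt{DIMIX} algorithm of Reisizadeh, Touri, and Mohajer has mean-square error $\BO(T^{-1/2})$ in this model. Under the same assumptions, and transmitting nothing but the states, we obtain the rate $\BO(T^{-1})$ and prove that it is optimal. Our algorithm requires each agent to know its own weight in the sum. This is necessary: for algorithms that do not use the weights, \texttt{DIMIX} among them, $T^{-1/2}$ is optimal. We also find the optimal rates when the agents may transmit arbitrary messages of bounded power. They are $e^{-\Theta(T)}$ with the weights and $T^{-1}$ without them.
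\end{abstract}

\section{Introduction}
Over perfect links, distributed gradient methods minimize a smooth, strongly convex sum at a linear rate. Noisy links are a serious obstacle, because averaging does not remove the component of the noise that lies along the consensus direction. The standard remedy is to damp the incoming information, which slows the algorithm down. In this paper, we determine how much of this slowdown is unavoidable.

\noindent\textbf{Related Works.}
Two time-scale methods, which damp the received states with one step-size and the gradients with another, were studied in~\cite{SN,DMR,RMHP,VDM}, and recently for average consensus in~\cite{DCL}. Our starting point is the work of Reisizadeh, Touri, and Mohajer~\cite{RTM}. They proved the mean-square rate $\BO(T^{-1/2})$ for their method, \texttt{DIMIX}, over time-varying graphs and for any martingale noise of bounded variance. Dutta and Doan~\cite{DD} obtained $\BO(T^{-1})$ for a two time-scale method under random quantization and an additional sufficient condition.

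A second line of work lets the agents exchange auxiliary vectors, such as dual variables~\cite{LCF}, amplified differences~\cite{SRRG}, or gradient trackers~\cite{Pu,WB}. Using variance-reduced aggregation, which is built on a fixed weight matrix, Zhao, Song, and Liu~\cite{ZSL} proved the rate $\BO(T^{-1+\epsilon})$, and Zhao and Liu~\cite{ZL} reached $\BO(T^{-1})$. To our knowledge, the latter is the best rate known for general noise of bounded variance, even with auxiliary messages.

We borrow two tools. One is gradient descent with differences quantized on shrinking grids~\cite{MSL,AK}, which converges linearly over noiseless digital links. The other is interactive coding with tree codes, due to Schulman~\cite{Sch} and extended to fixed networks of discrete memoryless links by Rajagopalan and Schulman~\cite{RS}. Sukhavasi and Hassibi~\cite{SH} applied it to consensus over erasure links. Our lower bounds use a mutual information argument in the spirit of~\cite{ASD} and the van Trees inequality~\cite{GL}.

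\noindent\textbf{Contributions.}
We determine the optimal mean-square rate in four settings, under the assumptions of~\cite{RTM}.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & the message is the state & any message of bounded power\\
\midrule
each agent knows its weight & $T^{-1}$ & $e^{-\Theta(T)}$\\
the weights are not used & $T^{-1/2}$ & $T^{-1}$\\
\bottomrule
\end{tabular}
\end{center}
The upper bound in the lower left entry is the theorem of~\cite{RTM}. The other three upper bounds and all four lower bounds are proved here.

Our main result is the upper left entry, where the communication model is exactly that of~\cite{RTM}. The difficulty is that every signal is itself an error, since the transmitted vector is the estimate. Moreover, one decoding failure can leave the agents in disagreement, and this corrupts all later signals. We handle the first problem with a schedule of very weak signals, and the second with a test that restores agreement from any configuration. The upper right entry improves the $\BO(T^{-1})$ rate for auxiliary messages to linear convergence, on time-varying graphs and with messages of arbitrarily small amplitude.

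\noindent\textbf{Outline of the Paper.}
Section~\ref{sec:setup} gives the model, the theorems, and the algorithms. Section~\ref{sec:aux} states the auxiliary lemmas, which are proved in the Appendix. Sections~\ref{sec:pf1}--\ref{sec:pf3} prove the three theorems, and Section~\ref{sec:con} concludes.

\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$. Points of $\R^d$ are row vectors with the Euclidean norm, and $\ones\in\R^n$ is the all-one column vector. For a matrix $U$ with rows $u_1,\dots,u_n$ and a positive stochastic vector $\br$, let $\Nr{U}^2=\sum_i r_i\|u_i\|^2$, with inner product $\langle\cdot,\cdot\rangle_\br$, and let $D(U)=\max_{i,j}\|u_i-u_j\|$.

\section{Problem Setup and Main Result}\label{sec:setup}

\subsection{Problem Setup}
Each of $n\geq2$ agents holds a function $f_i:\R^d\to\R$. Given a positive stochastic vector $\br$, they seek the minimizer $x^\star$ of $f=\sum_i r_if_i$. In round $t\geq1$, agent $i$ holds a \emph{state} $x_i(t)\in\R^d$, transmits a \emph{message} $u_i(t)\in\R^d$, and observes
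\begin{equation}\label{eq:channel}
\hat u_i(t)=\sum_{j=1}^n W_{ij}(t)u_j(t)+e_i(t).
\end{equation}
An \emph{algorithm} is a deterministic rule by which each agent computes its state and message from its earlier observations and from values of its own gradient. The rule may depend on $i$, $n$, $d$, and the constants in the assumptions below. We measure the error by $\E\Nr{X(T)-\ones x^\star}^2$, where $X(T)$ has rows $x_i(T)$.

An algorithm is \emph{state-sharing} if $u_i(t)=x_i(t)$ for all $i$ and $t$. This is the model of~\cite{RTM}. It is \emph{weight-oblivious} if its rule depends on neither $\br$ nor $\{W(t)\}$. The \texttt{DIMIX} update
\[
x_i(t+1)=(1-\beta(t))x_i(t)+\beta(t)\hat u_i(t)-\alpha(t)\beta(t)\nabla f_i(x_i(t)),\qquad u_i(t)=x_i(t),
\]
has both properties whenever its step-sizes are chosen without reference to the weights.

\subsection{Assumptions}
The assumptions are those of~\cite{RTM}. Let $\mathcal F_t$ be generated by the noise before round $t$. For \texttt{DIMIX}, this is the natural filtration of the states.

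\begin{asm}[\textbf{Noise}]\label{a:noise}
There is $\gamma>0$ with $\E[e_i(t)\mid\mathcal F_t]=0$ and $\E[\|e_i(t)\|^2\mid\mathcal F_t]\leq\gamma$ for all $i,t$.
\end{asm}

\begin{asm}[\textbf{Connectivity}]\label{a:W}
The matrices $W(t)$ are deterministic and row-stochastic, and:
(a) $\br^TW(t)=\br^T$;
(b) their nonzero entries are at least $\eta>0$;
(c) for some integer $B\geq1$ and every $t\geq1$, the edges $(j,i)$ with $W_{ij}(k)>0$ for some $t<k\leq t+B$ form a strongly connected graph on $[n]$.
\end{asm}

\begin{asm}[\textbf{Functions}]\label{a:f}
Each $f_i$ is $\rho$-strongly convex and has an $L$-Lipschitz gradient.
\end{asm}

Put $G:=\max_i\|\nabla f_i(0)\|/\rho$, so that $\|x^\star\|\leq G$. The agents know no bound on $G$.

\subsection{Main Result and Discussion}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:noise}--\ref{a:f}, the state-sharing Algorithm~\ref{alg:1} satisfies
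\[
\E\Nr{X(T)-\ones x^\star}^2\leq\max_{i}\E\|x_i(T)-x^\star\|^2\leq\frac{C\gamma}{T}\qquad\text{for all }T\geq T_0.
\]
Here $C$ is bounded by a polynomial in $n,d,B,1/\eta,L/\rho$, and $T_0$ depends only on these quantities and on $G/\sqrt\gamma$. Moreover, $\limsup_{T}T\|x_i(T)-x^\star\|^2\leq C\gamma$ almost surely. Agent $i$ uses $r_i$, but neither the other weights nor $\{W(t)\}$.
\end{theorem}

The next theorem allows the messages to differ from the states.

\begin{theorem}\label{thm:free}
Let Assumptions~\ref{a:noise}--\ref{a:f} hold.
\begin{enumerate}
\item[(a)] For every $a>0$ there is an algorithm, in which agent $i$ uses $r_i$ and $\|u_i(t)\|\leq a$ always, such that $\max_i\E\|x_i(T)-x^\star\|^2\leq\gamma e^{-cT}$ for some $c>0$ and all large $T$.
\item[(b)] The weight-oblivious algorithm~\eqref{eq:track} satisfies $\sup_{i,t}\E\|u_i(t)\|^2<\infty$ and $\E\Nr{X(T)-\ones x^\star}^2=\BO(T^{-1})$.
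\end{enumerate}
\end{theorem}

For the lower bounds, take $n=2$, $d=1$, $W(t)=\ones\br^T$, independent $\mathcal N(0,\gamma)$ noise, $f_1(x)=\frac12(x-\phi)^2$, and $f_2(x)=\frac12x^2$. Then $x^\star=\theta:=r_1\phi$. We use two random families of such instances.
\begin{itemize}
\item In Family I, $r_1=1/2$ and $\theta$ is uniform on $[0,1]$.
\item In Family II, $\phi=1$ and $\theta=r_1$ has the density $\varpi(\theta)=4\cos^2(2\pi(\theta-\frac12))$ on $[\frac14,\frac34]$.
\end{itemize}
All of them satisfy the assumptions with $B=L=\rho=1$, $\eta=1/4$, and $G\leq2$. Averaging over $\theta$ and the noise, let
\[
\cE_t:=\E\Nr{X(t)-\ones x^\star}^2,\qquad \cP_T:=\sum_{t<T}\E(u_1(t)-u_2(t))^2 .
\]

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] On Family I, every algorithm has $\cE_T\geq\frac{1}{4\pi e}\exp(-\cP_T/(4\gamma))$. If it is state-sharing, then
\[
\sum_{t\leq T}\cE_t\geq\gamma\ln\Big(1+\frac{T}{4\pi e\gamma}\Big).
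\]
\item[(b)] On Family II, every weight-oblivious algorithm has $\cE_T\geq(32\pi^2+4\cP_T/\gamma)^{-1}$. If it is state-sharing, then
\[
\sum_{t\leq T}\cE_t\geq\frac{\sqrt{\gamma T}}{4}-\pi^2\gamma .
\]
\item[(c)] No state-sharing algorithm whose rule does not depend on $\gamma$ has error $\BO(T^{-1})$ on all instances that satisfy Assumptions~\ref{a:noise}--\ref{a:f}.
\end{enumerate}
\end{theorem}

\begin{remark}
For a state-sharing algorithm with finite errors, part (a) gives $\limsup_T T\cE_T\geq\gamma$. Thus Theorem~\ref{thm:main} is optimal in both $T$ and $\gamma$. If the algorithm is also weight-oblivious, part (b) gives $\limsup_T\sqrt T\cE_T\geq\sqrt\gamma/8$. So no weight-oblivious choice of step-sizes improves the exponent of \texttt{DIMIX}. Bounded power means $\cP_T=\BO(T)$, and then the first inequalities in (a) and (b) match Theorem~\ref{thm:free}. Part (c) shows that Algorithm~\ref{alg:1} has to know a bound on the noise. Remark~\ref{rem:unknown} shows that dropping this knowledge costs an arbitrarily slowly growing factor.
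\end{remark}

\begin{remark}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:free}(a) do not use Assumption~\ref{a:W}(a). They also need strong convexity only for $f$. Hence these results hold for row-stochastic matrices unrelated to $\br$, and for non-convex $f_i$.
\end{remark}

\subsection{The Algorithms}
Replacing $x$ by $x/\sqrt\gamma$ and $f_i(x)$ by $f_i(\sqrt\gamma x)/\gamma$ preserves $L$ and $\rho$. We therefore take $\gamma=1$ everywhere except in Section~\ref{sec:pf3}. All agents hold and transmit $0$ in round $1$.

Fix a unit vector $b\in\R^d$. Fix also a set $\Sigma\subset\R^d$ of at most $(1+24nL/\rho)^d$ points such that every point of norm at most $3L$ is within $\rho/(4n)$ of $\Sigma$. Define
\[
w=\frac{\eta}{n^2B},\quad \kappa=\Big(\frac w2\Big)^n,\quad J=\Big\lceil\frac{512L^2}{\rho^2}\Big\rceil,\quad q=2\lceil\log_2(|\Sigma|+4)\rceil+6,\quad A=20n^2\sqrt q .
\]
We build a digital channel from~\eqref{eq:channel} in four layers.

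\noindent\textbf{Blocks.} A block consists of $N$ consecutive rounds, with $N$ a multiple of $B$, in which no message changes. The \emph{reading} $y_i$ of agent $i$ is the average of $\hat u_i(t)-u_i$ over the block. If $\bar W$ and $\xi_i$ are the averages of $W(t)$ and $e_i(t)$, then
\begin{equation}\label{eq:reading}
y_i=m_i+\xi_i,\qquad m_i:=\sum_j\bar W_{ij}(u_j-u_i).
\end{equation}
Given the past, $\xi_i$ has mean zero and second moment at most $1/N$.

\noindent\textbf{Stages.} A stage of \emph{level} $\lambda$ consists of $64(n+1)$ blocks of equal length, all with the same messages. Agent $i$ \emph{fires} if $\|y_i\|\geq\lambda$ in at least $64$ of them.

\noindent\textbf{Floods.} Each agent keeps a \emph{baseline} $c_i\in\R^d$. A flood of level $\lambda$ consists of $n-1$ stages of that level. An inactive agent transmits $c_i$, and an active agent transmits $c_i+(3\lambda/w)b$. An agent that fires becomes active at the end of that stage, and active agents stay active until the flood ends.

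\noindent\textbf{Slots.} In a slot, each agent sends a $q$-bit word to all others, using one flood per bit and $nq$ floods in total. The sender starts active exactly when the bit is $1$, and the others start inactive. Each agent takes its final status as the received bit.

Section~\ref{sec:aux} constructs a subroutine $\Solve(K)$, which is quantized gradient descent protected by a tree code. It uses $4JK$ slots and returns to agent $i$ a vector $v_i$ with $\|v_i\|\leq2^K$.

\begin{algorithm}[h]
\caption{at agent $i$. The state $x_i(t)$ is the vector transmitted in round $t$.}\label{alg:1}
\begin{algorithmic}[1]
\State Set $c_i=0$.
\For{phase $K=1,4,16,\dots$}
\State Run $\Solve(K)$ to get $v_i$. For $k=K,\dots,2K-1$ in turn, use $4J$ slots with block length $B2^k$ and level $A2^{-k/2}$.
\State \emph{Test:} transmit $c_i$ for one stage with block length $B2^{4K}$ and level $\kappa2^{-K}/2$.
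\State \emph{Alarm:} run one flood with block length $B2^{4K}$ and level $2^{K+2}$. Start active if and only if agent $i$ fired in the test.
\State If active at the end of the alarm, set $c_i=0$. Otherwise, set $c_i=v_i$.
\EndFor
\end{algorithmic}
\end{algorithm}

Signals of size $t^{-1/2}$ carry a constant number of bits each time $t$ doubles. This lets $\Solve$ compute the next baseline far more accurately than the current states. The alarm uses large signals, but it is raised so rarely that they do not affect the rate.

The algorithm of Theorem~\ref{thm:free}(b) is much simpler. It tracks the average gradient by a vector $z_i$. Since $z_i$ tends to zero, it can be amplified at no cost in power. Let
\[
\mu=\frac{(\eta/B)^n}{4n^2},\quad\alpha=\frac4\mu,\quad\beta=\frac8\rho,\quad\nu=\frac{256L^2}{\rho^2},\quad k_0=\Big\lceil\frac{4\nu^4}{\mu^2}\Big\rceil .
\]
Start from $x_i=z_i=0$. Iteration $k=k_0,k_0+1,\dots$ consists of two blocks of length $B$. Agent $i$ transmits $x_i$ in the first and $\sqrt k\,z_i$ in the second. With the readings $y_i$ and $y_i'$, it updates simultaneously
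\begin{equation}\label{eq:track}
x_i\leftarrow x_i+\frac{\alpha}{k}y_i-\frac{\beta}{k}z_i,\qquad
z_i\leftarrow z_i+\frac1k y_i'+\frac{\nu}{k}\big(\nabla f_i(x_i)-z_i\big).
\end{equation}

\section{Auxiliary Lemmas}\label{sec:aux}
The first two lemmas describe the channel.

\begin{lemma}\label{lm:graph}
Let $\bar W$ be the average matrix of a block, let $U$ have rows $u_i$, and define $m_i$ by~\eqref{eq:reading}.
\begin{enumerate}
\item[(a)] For every nonempty $S\subsetneq[n]$, there are $i\notin S$ and $j\in S$ with $\bar W_{ij}\geq w$.
\item[(b)] $\kappa D(U)\leq\max_i\|m_i\|\leq D(U)$.
\item[(c)] If the block has length $B$, $\br^TU=0$, and $0\leq s\leq\frac12$, then $\Nr{((1-s)I+s\bar W)U}\leq(1-s\mu)\Nr{U}$.
\end{enumerate}
\end{lemma}

In a stage of level $\lambda$, call a block \emph{noisy} if $\max_i\|\xi_i\|>\lambda/4$. Call the stage \emph{faulty} if at least $64$ of its blocks are noisy. Let $D_c:=\max_{i,j}\|c_i-c_j\|$.

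\begin{lemma}\label{lm:stage}
\begin{enumerate}
\item[(a)] Given the past, a stage is faulty with probability at most $(100n^2/(N\lambda^2))^{64}$.
\item[(b)] Suppose that a stage is not faulty. An agent with $\|m_i\|\leq\lambda/2$ in every block does not fire. If in every block some agent of a fixed set $S$ has $\|m_i\|\geq2\lambda$, then some agent of $S$ fires.
\item[(c)] Suppose that a flood has no faulty stage and $D_c\leq\lambda/2$. If some agent starts active, then all agents end active. Otherwise, no agent is ever active.
\end{enumerate}
\end{lemma}

Next we describe a noiseless protocol, following~\cite{MSL,AK}. Let $\chi=1-\rho^2/(4L^2)$ and $R>0$. A \emph{transcript} is a finite sequence of rows $(\sigma_{1,j},\dots,\sigma_{n,j})\in\Sigma^n$, $j=0,1,\dots$. Starting from $p_0=h_{i,0}=0$, it determines
\begin{equation}\label{eq:qgd}
h_{i,j+1}=h_{i,j}+R\chi^j\sigma_{i,j},\qquad p_{j+1}=p_j-\frac{\rho}{L^2}\sum_ih_{i,j+1}.
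\end{equation}
For a transcript with $j$ rows, let $\pi_i$ return a point of $\Sigma$ nearest to $(r_i\nabla f_i(p_j)-h_{i,j})/(R\chi^j)$, with ties broken by a fixed rule. In the \emph{true} transcript, each row is obtained by applying $\pi_1,\dots,\pi_n$ to the preceding rows.

\begin{lemma}\label{lm:qgd}
If $R\geq G$, then $\|p_j-x^\star\|\leq R\chi^j$ for all $j$ along the true transcript.
\end{lemma}

Call a slot \emph{corrupt} if some agent receives a wrong word in it. The next lemma is a version of the coding theorems of~\cite{Sch,RS}. We include a proof because our errors need not be independent.

\begin{lemma}\label{lm:code}
For every $\ell\geq1$ there is a deterministic procedure with $4\ell$ slots, in which only agent $i$ evaluates $\pi_i$, with the following property. If at most $\ell/24$ slots are corrupt, then every agent obtains the first $\ell$ rows of the true transcript.
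\end{lemma}

The subroutine $\Solve(K)$ runs this procedure with $R=2^K$ and $\ell=JK$. Each agent computes $p_\ell$ from the rows it obtained and returns the projection of $p_\ell$ onto the ball of radius $2^K$ about $0$. If it has fewer than $\ell$ rows, it returns $0$. Call the run \emph{reliable} if at most $\ell/24$ of its slots contain a faulty stage.

\begin{lemma}\label{lm:solve}
Suppose that every slot of $\Solve(K)$ has $N\lambda^2\geq A^2$.
\begin{enumerate}
\item[(a)] The run is reliable with probability at least $1-2^{-512K}$.
\item[(b)] If it is reliable, $2^K\geq G$, and $D_c\leq\lambda/2$ in every slot, then all agents return the same vector. This vector is within $2^{-127K}$ of $x^\star$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf1}
We first show that two successful phases produce a common and accurate baseline, whatever happened before them. We then bound the error in each round.

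\subsection{Recovery of a Common Baseline}
Call phase $K$ \emph{successful} if its run of $\Solve$ is reliable and none of the $n$ stages of the test and the alarm is faulty. The slots have $N\lambda^2=BA^2$, and these $n$ stages have $N\lambda^2\geq\kappa^24^K/4$. By Lemmas~\ref{lm:stage}(a) and~\ref{lm:solve}(a),
\begin{equation}\label{eq:fail}
\Pr(\text{phase $K$ is not successful})\leq C_12^{-128K},\qquad C_1:=1+n(400n^2/\kappa^2)^{64}.
\end{equation}
This bound does not depend on the baselines. Suppose that phase $K$ is successful and $2^K\geq G$. We claim:
\begin{enumerate}
\item[(i)] The baselines are all equal at the end of the phase.
\item[(ii)] If they are also equal at its start, then no agent is active during the alarm, and the new baseline is within $2^{-127K}$ of $x^\star$.
\end{enumerate}

The baselines in phase $K$ always have norm at most $2^K$. Hence $D_c\leq2^{K+1}$, which is half the level of the alarm, and Lemma~\ref{lm:stage}(c) applies to the alarm. If some agent fires in the test, then all agents end active and all baselines become $0$.

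Suppose instead that no agent fires. Then $D_c<2^{-K}$. Otherwise, Lemma~\ref{lm:graph}(b) would give $\max_i\|m_i\|\geq\kappa2^{-K}$ in every block of the test. This is twice the level, so some agent would fire by Lemma~\ref{lm:stage}(b). It follows that $D_c\leq A2^{-k/2}/2$ for all $k<2K$. By Lemma~\ref{lm:solve}(b), the vectors $v_i$ coincide and are within $2^{-127K}$ of $x^\star$. No agent is active in the alarm, so all of them adopt this vector. This proves (i).

If $D_c=0$, then $m_i=0$ throughout the test. No agent fires, and the previous paragraph gives (ii).

\subsection{State Distance to the Optimal Point}
Say that a round has \emph{scale} $k$ if its block has length $B2^k$. Let $C_2=256Jn^3qB$. The $4J$ slots of scale $k$ last at most $C_22^k$ rounds. The test and the alarm of phase $K$ together last at most $C_22^{4K}$ rounds. Scales never decrease, and each occurs in at most one group of slots and one test and alarm. Therefore a round $t$ of scale $k$ satisfies
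\begin{equation}\label{eq:time}
t\leq1+2C_2\sum_{j=1}^k2^j\leq4C_22^k .
\end{equation}

Let $K\geq16$ satisfy $2^{K/16}\geq G$, and let $t$ be a round of phase $K$ with scale $k\leq4K$. Let $\mathcal G_K$ be the event that phases $K/16$, $K/4$, and $K$ are all successful. By~\eqref{eq:fail}, $\Pr(\mathcal G_K^c)\leq3C_12^{-8K}$.

On $\mathcal G_K$, apply (i) to phase $K/16$, and then (ii) to phases $K/4$ and $K$. The baseline in phase $K$ is within $2^{-127K/4}\leq2^{-k/2}$ of $x^\star$, and no agent is active in the alarm. So the only signals are those of the slots, which have norm $3A2^{-k/2}/w$. Hence
\begin{equation}\label{eq:good}
\|x_i(t)-x^\star\|\leq(1+3A/w)2^{-k/2}\qquad\text{on }\mathcal G_K .
\end{equation}
On every outcome, $\|c_i\|$ and $\|x^\star\|$ are at most $2^K$, and every signal has norm at most $(3A+12)2^K/w$. Thus $\|x_i(t)-x^\star\|\leq C_32^K$, where $C_3=2+(3A+12)/w$. Combining the two cases and using $k\leq4K$, we get
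\begin{equation}\label{eq:final}
\E\|x_i(t)-x^\star\|^2\leq(1+3A/w)^22^{-k}+3C_1C_3^22^{-6K}\leq\big[(1+3A/w)^2+3C_1C_3^22^{-2K}\big]2^{-k}.
\end{equation}
For large $K$, the second term in the bracket is at most $1$. By~\eqref{eq:time}, the error is then at most $C/t$, where
\[
C=8C_2(1+3A/w)^2 .
\]
Since $q=\BO(d\log(nL/\rho))$, this constant is polynomially bounded as claimed. The required size of $K$, and hence $T_0$, depends only on $n,d,B,\eta,L/\rho$, and $G$.

Finally, $\sum_K\Pr(\mathcal G_K^c)<\infty$. The almost sure bound follows from~\eqref{eq:time}, \eqref{eq:good}, and the Borel--Cantelli lemma. \hfill$\blacksquare$

\begin{remark}\label{rem:unknown}
For any nondecreasing $\omega(T)\to\infty$, the rate $\BO(\omega(T)/T)$ is achievable when agent $i$ knows only $n,d,i$, and $r_i$. Run phase $K$ with the guesses $B=\gamma=L=j$ and $\eta=\rho=1/j$, where the integer $j=j(K)\leq K$ is nondecreasing and unbounded. From some phase on, the assumptions hold with these values. Claims (i) and (ii) concern a single phase, so they still apply. Inequalities~\eqref{eq:time}--\eqref{eq:final} hold with each constant replaced by its maximum over the guesses $1,\dots,j$. In the original units, they bound the error by $C^{(j)}/t$, where $C^{(j)}$ depends only on $n,d,j$. Phase $K\geq4$ starts after round $2^K$, so it suffices to let $j(K)$ grow so slowly that $C^{(j(K))}\leq\omega(2^K)$ for large $K$.
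\end{remark}

\section{Proof of Theorem~\ref{thm:free}}\label{sec:pf2}

\subsection{Linear Convergence}
Keep all baselines at $0$. In every slot use the level $\lambda=wa/3$, so that $\|u_i(t)\|\leq a$, and a fixed block length with $N\lambda^2\geq A^2$. Run $\Solve(K)$ for $K=1,2,4,\dots$, and let the state be the most recent output, initially $0$.

The run of $\Solve(K)$ lasts $C_4K$ rounds for a constant $C_4$. A round $t$ in the run of $\Solve(2K)$ therefore has $t\leq4C_4K$. If $2^K\geq G$, Lemma~\ref{lm:solve} gives
\[
\E\|x_i(t)-x^\star\|^2\leq2^{-254K}+4^{K+1}2^{-512K}\leq2^{-K}\leq2^{-t/(4C_4)} .
\]
This proves part (a).

\subsection{The Weight-oblivious Algorithm}
Let $X$, $Z$, and $\nabla f(X)$ have rows $x_i$, $z_i$, and $\nabla f_i(x_i)$ at the start of iteration $k$. Put $\bar x=\br^TX$, $\bar z=\br^TZ$, $g=\br^T\nabla f(X)$, and $\epsilon=\beta/\nu=\rho/(32L^2)$. Define
\[
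\Delta_1=\bar x-\epsilon\bar z-x^\star,\quad\Delta_2=\bar z,\quad\Delta_3=X-\ones\bar x,\quad\Delta_4=Z-\ones\bar z .
\]
Let $a_j=a_j(k)$ be the root mean square of the norm of $\Delta_j$, using $\Nr{\cdot}$ for matrices. The root mean square of $\Nr{X-\ones x^\star}$ is at most $\bar a:=a_1+\epsilon a_2+a_3$.

Let $\bar W$ and $\bar W'$ be the average matrices of the two blocks. By~\eqref{eq:track} and Assumption~\ref{a:W}(a), the conditional means of the next values of $\Delta_1,\dots,\Delta_4$ are
\begin{gather*}
\Delta_1-\tfrac\beta kg,\qquad(1-\tfrac\nu k)\Delta_2+\tfrac\nu kg,\qquad\big((1-\tfrac\alpha k)I+\tfrac\alpha k\bar W\big)\Delta_3-\tfrac\beta k\Delta_4,\\
\big((1-k^{-1/2})I+k^{-1/2}\bar W'\big)\Delta_4-\tfrac\nu k\Delta_4+\tfrac\nu k(\nabla f(X)-\ones g).
\end{gather*}
Their conditional variances are at most $C_5/k^2$ for a constant $C_5$.

For $0\leq s\leq\rho/L^2$, expanding the square and using Assumption~\ref{a:f} gives
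\begin{equation}\label{eq:gd}
\|x-s\nabla f(x)-x^\star\|\leq\sqrt{1-2s\rho+s^2L^2}\,\|x-x^\star\|\leq(1-s\rho/2)\|x-x^\star\| .
\end{equation}
With $G^\star=\Nr{\nabla f(\ones x^\star)}$, smoothness also gives
\begin{gather*}
\|g-\nabla f(\bar x-\epsilon\bar z)\|\leq L(\epsilon\|\Delta_2\|+\Nr{\Delta_3}),\qquad\|g\|\leq L\Nr{X-\ones x^\star},\\
\Nr{\nabla f(X)-\ones g}\leq\Nr{\nabla f(X)}\leq G^\star+L\Nr{X-\ones x^\star}.
\end{gather*}
For $k\geq k_0$ we have $\beta/k\leq\rho/L^2$, $\max(\alpha/k,k^{-1/2})\leq\frac12$, and $\nu/k\leq\mu/(2\sqrt k)$. So~\eqref{eq:gd}, Lemma~\ref{lm:graph}(c), and Minkowski's inequality yield
\[
a_j(k+1)^2\leq\big((1-s_j)a_j+s_jb_j\big)^2+C_5/k^2,
\]
where
\[
(s_j)=\Big(\frac4k,\ \frac\nu k,\ \frac4k,\ \frac{\mu}{2\sqrt k}\Big),\qquad
(b_j)=\Big(\frac{2L}{\rho}(\epsilon a_2+a_3),\ L\bar a,\ \frac2\rho a_4,\ \frac{2\nu(G^\star+L\bar a)}{\mu\sqrt k}\Big).
\]
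Note that $4/k\leq s_j\leq1$. Let $(\tau_j)=(1,\,4L,\,\rho/(8L),\,\rho^2/(32L))$. Choose $M$ with $M\geq k_0\|x^\star\|^2$, $\sqrt M\geq8\nu G^\star/(\mu\tau_4)$, and $M\tau_j^2\geq C_5$ for all $j$.

We show by induction that $a_j(k)\leq\tau_j\delta_k$, where $\delta_k=\sqrt{M/k}$. This holds at $k_0$. If it holds at $k$, then $\epsilon a_2+a_3\leq\rho\delta_k/(4L)$ and $\bar a\leq2\delta_k$. Substituting gives $b_j\leq\tau_j\delta_k/2$ for $j=1,2,3$. The same bound holds for $j=4$, because $\sqrt k\geq2\nu^2/\mu$ and the choice of $M$ make each of its two terms at most $\tau_4\delta_k/4$. Hence
\[
a_j(k+1)^2\leq\Big(1-\frac2k\Big)\frac{\tau_j^2M}{k}+\frac{C_5}{k^2}\leq\Big(1-\frac1k\Big)\frac{\tau_j^2M}{k}\leq\frac{\tau_j^2M}{k+1}.
\]
A round $T$ of iteration $k$ has $T\leq2Bk$, so its error is at most $\bar a^2\leq8BM/T$. Finally, $\E\Nr{X}^2$ and $k\,\E\Nr{Z}^2=k(a_2^2+a_4^2)$ are bounded, so the messages have bounded power. This proves part (b). \hfill$\blacksquare$

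\section{Proof of Theorem~\ref{thm:lower}}\label{sec:pf3}
Write $S_T=\sum_{t\leq T}\cE_t$ and $\delta(t)=u_1(t)-u_2(t)$. In both families, $\hat u_i(t)=u_2(t)+r_1\delta(t)+e_i(t)$. Each inequality below is trivial if one of the second moments in it is infinite.

\subsection{Arbitrary Algorithms}
In Family I, both $u_2(t)$ and $x_2(t)$ are functions of $Y_{<t}:=(\hat u_2(s))_{s<t}$ that do not involve $\theta$. We use the chain rule and the fact that a Gaussian maximizes differential entropy for a given second moment~\cite{CT}. Since $e_2(t)$ is independent of $(\theta,\delta(t),Y_{<t})$,
\[
I(\theta;Y_{<T})\leq\sum_{t<T}\Big[h\big(\tfrac12\delta(t)+e_2(t)\big)-h(e_2(t))\Big]\leq\sum_{t<T}\frac12\ln\Big(1+\frac{\E\delta(t)^2}{4\gamma}\Big)\leq\frac{\cP_T}{8\gamma}.
\]
As $h(\theta)=0$, the same fact gives
\[
2\cE_T\geq\E(x_2(T)-\theta)^2\geq\frac{e^{2h(\theta\mid Y_{<T})}}{2\pi e}\geq\frac{e^{-\cP_T/(4\gamma)}}{2\pi e}.
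\]
For a state-sharing algorithm, $\E\delta(t)^2\leq4\cE_t$, so $\cE_T\geq e^{-S_{T-1}/\gamma}/(4\pi e)$. Therefore
\[
e^{S_T/\gamma}\geq e^{S_{T-1}/\gamma}(1+\cE_T/\gamma)\geq e^{S_{T-1}/\gamma}+\frac1{4\pi e\gamma}.
\]
Summing over $T$ proves part (a).

\subsection{Weight-oblivious Algorithms}
In Family II, the functions $f_i$ do not depend on $\theta$. So all states and messages are functions of the past observations that do not involve $\theta$. If $\varphi$ is the $\mathcal N(0,\gamma)$ density, the joint density of $\theta$ and all observations before round $T$ is
\[
\varpi(\theta)\prod_{t<T}\prod_{i=1}^2\varphi\big(\hat u_i(t)-u_2(t)-\theta\delta(t)\big).
\]
Its logarithmic derivative in $\theta$ is
\[
\Psi=\frac{\varpi'(\theta)}{\varpi(\theta)}+\frac1\gamma\sum_{t<T}\delta(t)(e_1(t)+e_2(t)).
\]
These terms are orthogonal, and $\int(\varpi')^2/\varpi=16\pi^2$. Thus $\E\Psi^2=16\pi^2+2\cP_T/\gamma$. Since $\varpi$ vanishes at the endpoints, integration by parts in $\theta$ gives $\E[(x_i(T)-\theta)\Psi]=1$. By the Cauchy--Schwarz inequality, $\E(x_i(T)-\theta)^2\geq1/\E\Psi^2$ for $i=1,2$, which is the van Trees inequality. Both weights are at least $1/4$, so $\cE_T\geq(32\pi^2+4\cP_T/\gamma)^{-1}$.

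For a state-sharing algorithm, $\E\delta(t)^2\leq8\cE_t$, so $\cE_T\geq\gamma/(32(\pi^2\gamma+S_{T-1}))$. Therefore
\[
(\pi^2\gamma+S_T)^2\geq(\pi^2\gamma+S_{T-1})^2+\gamma/16 .
\]
Summing over $T$ proves part (b).

\subsection{Unknown Noise Level}
Suppose that such an algorithm exists. Take $n=2$, $d=1$, $W(t)=\frac12\ones\ones^T$, and $f^\pm(x)=\frac12(x\mp1)^2$. Let $a_i(t)$ and $b_i(t)$ be the states in the noiseless runs on $(f^+,f^-)$ and $(f^-,f^+)$. Both have minimizer $0$, so $a_i(t)^2,b_i(t)^2\leq C/t$ for some $C>0$. Put
\[
s_1(t)=\tfrac12(a_2(t)-b_2(t)),\qquad s_2(t)=\tfrac12(b_1(t)-a_1(t)),\qquad\gamma=4C .
\]
Now run the algorithm on $(f^+,f^+)$, whose minimizer is $1$, with the following independent noise. Let $e_i(t)=s_i(t)$ with probability $\gamma/(\gamma+s_i(t)^2)$, and let $e_i(t)=-\gamma/s_i(t)$ otherwise. This noise has mean zero and variance at most $\gamma$.

The event that $e_i(t)=s_i(t)$ for all $i$ and all $t<T$ has probability at least
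\[
\exp\Big(-\sum_{t<T}\frac{s_1(t)^2+s_2(t)^2}{\gamma}\Big)\geq(eT)^{-1/2}.
\]
On this event, induction on $t$ shows that agent $1$ has the observations of the first noiseless run, and agent $2$ has those of the second. Hence $x_1(T)=a_1(T)$, which tends to $0$. The error is thus $\Omega(T^{-1/2})$, a contradiction. This proves part (c). \hfill$\blacksquare$

\section{Conclusion}\label{sec:con}
When agents share only their states over a noisy time-varying network, the optimal mean-square rate is $T^{-1}$ if they know their weights and $T^{-1/2}$ if they do not. Auxiliary messages of bounded power improve these rates to $e^{-\Theta(T)}$ and $T^{-1}$.

Algorithm~\ref{alg:1} settles the rate, but it is not a practical method: its constants are large, it decodes by exhaustive search, and it relies on exact gradients. We leave open an efficient version, an extension to stochastic gradients, and the optimal dependence on the network and on $L/\rho$.

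\begin{thebibliography}{99}
\bibitem{SN} K. Srivastava and A. Nedi\'c, ``Distributed asynchronous constrained stochastic optimization,'' \emph{IEEE J. Sel. Topics Signal Process.}, 2011.
\bibitem{DMR} T. T. Doan, S. T. Maguluri, and J. Romberg, ``Distributed stochastic approximation for solving network optimization problems under random quantization,'' arXiv:1810.11568, 2018.
\bibitem{RMHP} A. Reisizadeh, A. Mokhtari, H. Hassani, and R. Pedarsani, ``An exact quantized decentralized gradient descent algorithm,'' \emph{IEEE Trans. Signal Process.}, 2019.
\bibitem{VDM} M. M. Vasconcelos, T. T. Doan, and U. Mitra, ``Improved convergence rate for a distributed two-time-scale gradient method under random quantization,'' in \emph{Proc. IEEE CDC}, 2021.
\bibitem{DCL} Y. Deng, Z. Chen, and E. G. Larsson, ``Exact average consensus under noisy communication links: A decentralized gradient perspective,'' arXiv:2609.28082, 2026.
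\bibitem{RTM} H. Reisizadeh, B. Touri, and S. Mohajer, ``Distributed optimization over time-varying graphs with imperfect sharing of information,'' arXiv:2106.08469, 2021.
\bibitem{DD} A. Dutta and T. T. Doan, ``On the $O(1/k)$ convergence of distributed gradient methods under random quantization,'' \emph{IEEE Control Syst. Lett.}, 2024.
\bibitem{LCF} J. Lei, H.-F. Chen, and H.-T. Fang, ``Asymptotic properties of primal-dual algorithm for distributed stochastic optimization over random networks,'' arXiv:1607.06623, 2016.
\bibitem{SRRG} R. Saha, S. Rini, M. Rao, and A. Goldsmith, ``Decentralized optimization over noisy, rate-constrained networks: Achieving consensus by communicating differences,'' arXiv:2010.11292, 2020.
\bibitem{Pu} S. Pu, ``A robust gradient tracking method for distributed optimization over directed networks,'' arXiv:2003.13980, 2020.
\bibitem{WB} Y. Wang and T. Ba\c{s}ar, ``Gradient-tracking-based distributed optimization with guaranteed optimality under noisy information sharing,'' \emph{IEEE Trans. Autom. Control}, 2023.
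\bibitem{ZSL} S. Zhao, S. Song, and Y. Liu, ``A variance-reduced aggregation based gradient tracking method for distributed optimization over directed networks,'' arXiv:2307.14776, 2023.
\bibitem{ZL} S. Zhao and Y. Liu, ``Efficient gradient tracking algorithms for distributed optimization problems with inexact communication,'' arXiv:2501.05737, 2025.
\bibitem{MSL} S. Magn\'usson, H. Shokri-Ghadikolaei, and N. Li, ``On maintaining linear convergence of distributed learning and optimization under limited communication,'' arXiv:1902.11163, 2019.
\bibitem{AK} D. Alistarh and J. H. Korhonen, ``Towards tight communication lower bounds for distributed optimisation,'' arXiv:2010.08222, 2020.
\bibitem{Sch} L. J. Schulman, ``Coding for interactive communication,'' \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem{RS} S. Rajagopalan and L. J. Schulman, ``A coding theorem for distributed computation,'' in \emph{Proc. ACM STOC}, 1994.
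\bibitem{SH} R. T. Sukhavasi and B. Hassibi, ``Tree codes improve convergence rate of consensus over erasure channels,'' arXiv:1204.0301, 2012.
\bibitem{ASD} O. Ayaso, D. Shah, and M. A. Dahleh, ``Information theoretic bounds for distributed computation over networks of point-to-point channels,'' \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{GL} R. D. Gill and B. Y. Levit, ``Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound,'' \emph{Bernoulli}, 1995.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.
\end{thebibliography}

\appendix
\section*{Appendix: Proof of the Auxiliary Lemmas}

\noindent\textit{Proof of Lemma~\ref{lm:graph}:}
(a) Each window of $B$ rounds contains an edge leaving $S$. Hence $\sum_{i\notin S,\,j\in S}\bar W_{ij}\geq\eta/B$, and this sum has fewer than $n^2$ terms.

(b) The upper bound holds because $\bar W$ is row-stochastic. For the lower bound, let $\delta=\max_i\|m_i\|$. Project the $u_i$ onto a direction in which $D(U)$ is attained, and translate. This gives reals $g_i$ with minimum $0$, maximum $D(U)$, and $\sum_j\bar W_{ij}g_j\leq g_i+\delta$ for all $i$. Let $S$ consist of one minimizer. By (a), applied to the complement of $S$, some $i\in S$ and $j\notin S$ have $\bar W_{ij}\geq w$. Then $wg_j\leq g_i+\delta$, so $g_j+\delta\leq(2/w)(g_i+\delta)$. Add $j$ to $S$ and repeat. After $n-1$ steps we get $D(U)\leq(2/w)^{n-1}\delta$.

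(c) The graph of $\bar W$ is strongly connected, and its nonzero entries are at least $\eta/B$. Since $r_j\geq r_i\bar W_{ij}$ and $\max_ir_i\geq1/n$, every $r_j$ is at least $(\eta/B)^{n-1}/n$. Let
\[
Q=\sum_{i,j}r_i\bar W_{ij}\|u_i-u_j\|^2=2\Nr{U}^2-2\langle U,\bar WU\rangle_\br .
\]
As $\br^TU=0$, the Cauchy--Schwarz inequality along a path gives $\Nr{U}^2\leq D(U)^2\leq n^2(B/\eta)^nQ=Q/(4\mu)$. Jensen's inequality gives $\Nr{\bar WU}\leq\Nr{U}$. Therefore
\[
\Nr{(1-s)U+s\bar WU}^2\leq\Nr{U}^2-s(1-s)Q\leq(1-2s\mu)\Nr{U}^2\leq(1-s\mu)^2\Nr{U}^2 .
\]
\hfill$\blacksquare$

\medskip
\noindent\textit{Proof of Lemma~\ref{lm:stage}:}
(a) Given the past, a block is noisy with probability at most $16n/(N\lambda^2)$, by Chebyshev's inequality. There are at most $(e(n+1))^{64}$ sets of $64$ blocks. Condition successively, take a union bound, and use $16en(n+1)\leq100n^2$.

(b) If $\|m_i\|\leq\lambda/2$, then $\|y_i\|\geq\lambda$ is possible only in a noisy block, and there are fewer than $64$ of these. For the second claim, more than $64n$ blocks are not noisy, and in each of them some agent of $S$ has $\|y_i\|\geq\lambda$. One agent accounts for at least $64$ of these blocks.

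(c) While no agent is active, $\|m_i\|\leq D_c\leq\lambda/2$, so no agent fires. Suppose that the active set is nonempty and proper at the start of a stage. By Lemma~\ref{lm:graph}(a), in every block some inactive agent has $\|m_i\|\geq w(3\lambda/w)-D_c\geq2\lambda$. By (b), the active set grows. So $n-1$ stages activate all agents. \hfill$\blacksquare$

\medskip
\noindent\textit{Proof of Lemma~\ref{lm:qgd}:}
Let $s_j=R\chi^j$. We show by induction that
\[
\|p_j-x^\star\|\leq s_j,\qquad\|r_i\nabla f_i(p_j)-h_{i,j}\|\leq3Ls_j\quad\text{for all }i .
\]
For $j=0$, this follows from $R\geq G$. If it holds at $j$, the choice of $\Sigma$ gives $\|r_i\nabla f_i(p_j)-h_{i,j+1}\|\leq\rho s_j/(4n)$. By~\eqref{eq:qgd} and~\eqref{eq:gd},
\[
\|p_{j+1}-x^\star\|\leq\Big(1-\frac{\rho^2}{2L^2}\Big)s_j+\frac{\rho}{L^2}\cdot\frac{\rho s_j}{4}=s_{j+1}.
\]
Then $\|p_{j+1}-p_j\|\leq2s_j$, so $\|r_i\nabla f_i(p_{j+1})-h_{i,j+1}\|\leq\frac94Ls_j\leq3Ls_{j+1}$, because $\chi\geq3/4$. \hfill$\blacksquare$

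\medskip
\noindent\textit{Proof of Lemma~\ref{lm:code}:}
Let $\Lambda$ consist of $\Sigma$ and four further letters \textsf{yes}, \textsf{no}, \textsf{pop}, and \textsf{wait}. Let $F$ be the number of corrupt slots.

\emph{The tree code.} Identify $\Lambda$ with a subset of $\mathbb F_2^g$, where $g=\lceil\log_2|\Lambda|\rceil$ and $q=2g+6$. Take independent uniform $q\times g$ matrices $M_0,M_1,\dots$ over $\mathbb F_2$. Encode a string $\alpha_1,\alpha_2,\dots$ by the words $\sum_{k\leq j}M_{j-k}\alpha_k$, $j\geq1$.

For a string in $(\mathbb F_2^g)^s$ with $\alpha_1\neq0$, the first $s$ words are independent and uniform, because the $j$th contains the new term $M_{j-1}\alpha_1$. More than $s/2$ of them vanish with probability at most $2^{s-qs/2}$. The sum over all such strings and all $s$ is at most $\sum_{s\geq1}4^{-s}<1$. So we can fix matrices for which this never happens. By linearity, if two strings of length $s$ have a longest common prefix of length $s'$, their encodings differ in at least half of the positions in $(s',s]$.

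In each slot, every agent appends one letter to its own string and sends the corresponding word. It then decodes each other agent's entire string, by choosing the encoding that differs from the received words in the fewest positions. Call slot $s$ \emph{bad} if some decoding after it is wrong. Let $s'$ be the length of the longest common prefix of the wrong string and the true one. By the triangle inequality, at least $(s-s')/4$ slots in $(s',s]$ are corrupt. In particular,
\begin{equation}\label{eq:depth}
s-s'\leq4F .
\end{equation}
Choose such intervals greedily, starting from the last bad slot. They are disjoint and cover all bad slots, so at most $4F$ slots are bad.

\emph{The procedure.} A string defines a stack. A letter of $\Sigma$ is pushed, \textsf{pop} removes the top entry if there is one, and the other letters do nothing. An agent's \emph{view} is the list of the $n$ stacks defined by its own string and its decoded strings. A view with equal heights is a transcript. With each entry of its own stack, an agent stores a \emph{context}, namely the transcript from which it computed that entry. There are $2\ell$ steps of two slots each.
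\begin{enumerate}
\item Agent $i$ sends \textsf{yes} if the stacks in its view have equal heights and, for every $k$, the context of its $k$th entry equals the first $k-1$ rows of the view. Otherwise, it sends \textsf{no}.
\item If all $n$ strings, as it now decodes them, end in \textsf{yes} and the heights in its view are equal, it pushes $\pi_i(\text{view})$, with the view as context. Otherwise, it sends \textsf{pop} if its stack is nonempty and of maximal height in its view, and \textsf{wait} if not.
\end{enumerate}
At the end, each agent takes the first $\ell$ rows of its view, if they exist.

\emph{Progress.} Let $H$ be the largest actual stack height. Let $P\leq H$ be the largest integer such that every actual stack has at least $P$ entries, and the contexts of its first $P$ entries are prefixes of the true transcript. These entries then form the first $P$ true rows.

Call a step \emph{clean} if neither the slot before it nor its own first slot is bad. At most $4F$ steps are not clean. In a clean step, all agents send \textsf{yes} if and only if $P=H$. The ``if'' part is immediate. For the converse, use induction on $k$: if the first $k-1$ rows are true, then the $k$th entries have true contexts, so the $k$th row is true.

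Thus, in a clean step, either $P=H$ and both increase by one, or $P<H$ and the highest stacks are popped, which lowers $H$ by one and leaves $P$ unchanged. In both cases, $2P-H$ increases by one. In any other step, $P$ falls by at most one and $H$ rises by at most one, so $2P-H$ falls by at most three. At the end,
\[
P\geq2P-H\geq(2\ell-4F)-12F=2\ell-16F .
\]
By~\eqref{eq:depth}, each final decoded string agrees with the true one except in its last $4F$ letters. Before these letters, the stack has height at least $P-4F$, and its bottom $P-8F$ entries survive both continuations. So every final view contains at least $2\ell-24F\geq\ell$ true rows. \hfill$\blacksquare$

\medskip
\noindent\textit{Proof of Lemma~\ref{lm:solve}:}
(a) A slot has fewer than $n^2q$ stages, and $A^2=400n^4q$. By Lemma~\ref{lm:stage}(a), given the past, it contains a faulty stage with probability at most $n^2q(4n^2q)^{-64}\leq2^{-128}$. Take a union bound over the sets of $\lceil\ell/24\rceil$ slots and condition successively. The run is unreliable with probability at most $2^{4\ell}2^{-128\ell/24}\leq2^{-\ell}\leq2^{-512K}$.

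(b) By Lemma~\ref{lm:stage}(c), a slot with no faulty stage is not corrupt. By Lemma~\ref{lm:code}, all agents therefore compute the same point $p_\ell$ of the true transcript. Since $\chi^J\leq2^{-128}$, Lemma~\ref{lm:qgd} gives $\|p_\ell-x^\star\|\leq2^{-127K}$. The projection does not increase this distance, because $\|x^\star\|\leq2^K$. \hfill$\blacksquare$

\end{document}
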